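\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\result}[2]{\begin{quote}{\bf (#1)}\ {\it #2}\end{quote}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf On the Universality of Nonlinear Gauge Theory}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
Nonlinear gauge theory (the Poisson sigma model) is known to be the general
deformation of abelian BF theory in two dimensions.
We remove the assumption that the free theory is BF theory.
For any quadratic action of finitely many bosonic fields with constant
coefficients on the plane, either the rank of the kinetic matrix drops along
a curve of complex momenta, or every consistent deformation is a nonlinear
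gauge theory, to all orders in the coupling, up to auxiliary fields and local
canonical transformations.
This follows from a converse to the AKSZ construction, which classifies the
perturbative Lagrangian theories without local degrees of freedom
on an oriented manifold of any dimension.
\end{abstract}
\end{titlepage}

\setcounter{page}{2}

Field theories without local degrees of freedom tend to turn out to be gauge
theories of differential forms. Three-dimensional gravity is a Chern-Simons
theory. Two-dimensional dilaton gravity is a nonlinear gauge theory, or Poisson
sigma model \cite{NGT},
\begin{equation}
 S=\int_\Sigma h^a d\phi_a+\frac12 W_{ab}(\phi)h^ah^b ,
 \label{ACT}
\end{equation}
where the $\phi_a$ are scalars, the $h^a$ are one-forms and $W_{ab}$ is a
Poisson structure. The same action underlies deformation quantization
\cite{Kon}. Both are instances of the AKSZ construction \cite{AKSZ}, which
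builds a field theory from a finite-dimensional graded symplectic manifold.

Deformation theory \cite{BH} explains this in part. Izawa \cite{Iza} obtained
Eq.(\ref{ACT}) as the general deformation of two-dimensional abelian BF theory,
and viewed this as a step in a systematic search for topological theories of
Schwarz type. Ikeda \cite{Ike} treated BF and Chern-Simons theories in higher
dimensions. The cohomology which governs the deformations of any AKSZ model was
computed locally by Barnich and Grigoriev \cite{BG} and globally by
Bonavolont\`a and Kotov \cite{BK}. All these works start from a theory that is
already of AKSZ form.%
\footnote{Kim \cite{Kim} likewise characterizes AKSZ actions among actions of
Schwarz type. A general gauge theory can be written in an AKSZ-like form
if the target is allowed to be infinite-dimensional \cite{Par}, or its two-form
to be degenerate \cite{Pre,DGG}. Dneprov, Grigoriev and Gritzaenko \cite{DGG}
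observe that the latter procedure returns the usual AKSZ model in the standard
topological examples. This is the closest statement to ours that we know.}

In this paper we assume only the absence of local degrees of freedom, and derive
the AKSZ form. The fields, the gauge symmetries, their reducibility and the
number of derivatives are arbitrary, and no spacetime symmetry is imposed.
We also decide when two such theories are equivalent. This completes the search
proposed in Ref.\cite{Iza} within classical perturbation theory.

\medskip

Let us begin by fixing the setting.
Spacetime is a connected oriented $n$-manifold $\Sigma$ without boundary, with
local coordinates $\xi^\mu$. Vector bundles are real, $\mathbb{Z}$-graded and of
finite total rank, with parity equal to degree modulo two. A bundle and its space
of sections are denoted by the same letter. An {\it operator} is a linear
differential operator of bounded order with smooth coefficients. It is called
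invertible only if its inverse is again an operator. A {\it complex} is a bundle
with an operator $Q$ of degree one such that $Q^2=0$. Chain maps and homotopies
are always operators, and $f\simeq f'$ means $f-f'=[Q,\tau]$ for some $\tau$.

A {\it free theory} in the Batalin-Vilkovisky formalism \cite{BV,CG} is a complex
$E$ with a pointwise nondegenerate, graded antisymmetric pairing of $E^k$ and
$E^{1-k}$ into $n$-forms, whose integral $\omega$ makes $Q$ skew. The components
of $E^k$ have ghost number $-k$, and the master action is
$S_0=\frac12\omega(e,Qe)$. Adjoints are defined by
$\omega(fa,b)=(-1)^{|f||a|}\omega(a,f^\dagger b)$, so that
\begin{equation}
 Q^\dagger=-Q,\qquad (ff')^\dagger=(-1)^{|f||f'|}f'^\dagger f^\dagger,\qquad
 [Q,\tau]^\dagger=[Q,\tau^\dagger].
\end{equation}
We write $M^\vee$ for the bundle of antifields of a bundle $M$.

Let $\cL(E)$ be the space of local functionals that are polynomial in the fields
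and their derivatives, with smooth coefficients, modulo field-independent terms.
It is a differential graded Lie algebra under the antibracket and
$s=(S_0,\cdot)$. A {\it theory} is a formal solution of ghost number zero to the
master equation,
\begin{equation}
 S=S_0+I,\qquad I=gS_1+g^2S_2+\cdots,\qquad S_k\in\cL(E),\qquad (S,S)=0 .
\end{equation}
The Taylor expansion of any local master action around a classical solution is
of this form, after the fields are rescaled by $g$.

A free theory $A=M\oplus M^\vee$ is {\it auxiliary} if its action is
$\frac12\int z\beta z$, where $z\in M$ and $\beta$ is an invertible operator.
That is, $Q$ vanishes on $M^\vee$ and maps $M$ invertibly onto $M^\vee$. These are
generalized auxiliary fields in the sense of Ref.\cite{DGH}, and $A$ is
contractible. Two theories are {\it equivalent} if, after auxiliary theories are
added to both, they are related by two kinds of local canonical transformation.
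The first is an isomorphism of free theories, namely an invertible chain map
which preserves $\omega$. The second is $S\to e^{(\cdot,T)}S$, where
$T=gT_1+g^2T_2+\cdots$ is local and has ghost number $-1$.%
\footnote{A finite-dimensional counterpart is the stable equivalence of Felder
and Kazhdan \cite{FK}.}

Local degrees of freedom are measured by the linear local observables. Let
$\cP(E)$ be the space of operators from $E$ to functions, graded by ghost number,
with $s$ acting by composition with $Q$. It is a complex of projective left
modules over the ring $\cD$ of scalar operators, and it is also projective over
functions. The $\cD$-linear maps $\cP(E')\to\cP(E)$ are exactly the operators
$E\to E'$. We denote the cohomology of $\cP(E)$ by $H^k$. Thus $H^0$ consists of
the gauge-invariant linear expressions in the fields and all their derivatives,
modulo the field equations. A Klein-Gordon field in $n\ge2$ has infinitely many
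of them at each point. We say that a theory has no local degrees of freedom, or
is of {\it finite type}, if each $H^k$ is the space of sections of a vector
bundle of finite rank. This is a condition on $S_0$ alone. For constant
coefficients it will reduce to a test on the kinetic matrix.

We next describe the normal forms. A {\it form complex} is a complex
\begin{equation}
 F=\Omega(\Sigma,V),\qquad Q=\nabla+a_2+\cdots+a_n ,
 \label{FORM}
\end{equation}
where $V$ is a graded bundle, $\nabla$ is a flat connection preserving the
grading, and $a_j$ is a $j$-form with values in the endomorphisms of $V$ of degree
$1-j$. Its fields make up a superfield $X$, a sum of forms of all degrees.
An operator between form complexes is {\it exterior} if it is multiplication by a
matrix-valued form. A functional is {\it exterior} if it is
$\int\Theta(\xi,d\xi,X)$ with $\Theta\in\Omega(\Sigma,\Sym^{\ge1}V^*)$.
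It determines $\Theta$, as one sees by varying the component of $X$ of
complementary form degree.

Let $\eta$ be a covariantly constant symplectic form of degree $n-1$ on $V$.
It defines a pairing on $F$. As in the AKSZ construction \cite{AKSZ}, the exterior
functionals close under the antibracket, which reduces on them to the Poisson
bracket $\{\,,\}$ of $\eta$. A {\it normal form} is a theory
\begin{equation}
 S=\int_\Sigma\frac12\eta(X,\nabla X)+\Theta(\xi,d\xi,X),\qquad
 \nabla\Theta+\frac12\{\Theta,\Theta\}=0 .
 \label{NF}
\end{equation}
Here $\Theta=\Theta_0+g\Theta_1+\cdots$ has total degree $n$, and $\Theta_0$ is
the quadratic term which yields the $a_j$. We call it {\it constant} if $V$ is a
fixed vector space, $\nabla=d$ and $\Theta=\Theta(X)$, so that $\Theta_0=0$.
A constant normal form is precisely an AKSZ model with the finite-dimensional
target $V$. Our main result is the following.

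\result{I}{A theory is equivalent to a normal form if and only if it is of finite
type. Two normal forms are equivalent if and only if they are related by an
exterior isomorphism and a transformation $e^{(\cdot,T)}$ with exterior $T$.
On $\Sigma=\R^n$ the normal form can be taken constant, and so can the
transformations between constant normal forms.}

The proof first finds a form complex homotopy equivalent to the free theory. It
then turns the homotopy equivalence into an exact canonical transformation, and
only then treats the interactions.

\medskip

We start with two properties of a form complex $F$.
Assign the weight $r+j$ to an observable of order $r$ in the $j$-form component
of $X$. The differential of $\cP(F)$ does not raise the weight, and only the
derivative in $\nabla$ preserves it. The associated graded complex in weight $w$
is therefore the Koszul complex
\begin{equation}
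 \bigoplus_{r+j=w}\Sym^rT\Sigma\otimes\Lambda^jT\Sigma\otimes V^* ,
\end{equation}
which is exact for $w>0$. Weight zero consists of the undifferentiated zero-form
components $X_0$. Hence:

\result{A}{The inclusion $V^*\to\cP(F)$ of the components $X_0$ is a
quasi-isomorphism. Derivatives act on the cohomology by $\nabla$, and an exterior
chain map acts on it by its zero-form part.}

Equivalences preserve the $H^k$, so finite type is necessary in (I).

For the second property, consider the local forms
$C_\ell=\Omega(\Sigma)\otimes\Sym^\ell\cP(F)$ of degree $\ell\ge1$ in the fields,
with the differential $s+d$. Tensor products are taken over functions. By the
algebraic Poincar\'e lemma, which holds globally for $\ell\ge1$ \cite{BBH,BK},
$d$ has no cohomology below form degree $n$. Its cokernel in degree $n$ is the
part of $\cL(F)$ of degree $\ell$. Thus integration is a quasi-isomorphism from
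$C_\ell$ onto that part.

With the usual sign convention $sX=-QX$, the expression $(s+d)X$ is a
matrix-valued form times $X$. So the expressions $\Theta(\xi,d\xi,X)$ form a
subcomplex of $C_\ell$. Filter both complexes by form degree. The associated
graded map is
\begin{equation}
 \Omega^j(\Sigma)\otimes\Sym^\ell V^*\longrightarrow
 \bigl(\Omega^j(\Sigma)\otimes\Sym^\ell\cP(F),\,s\bigr),\qquad
 \Theta\mapsto\Theta(\xi,d\xi,X_0).
 \label{GR}
\end{equation}
The map in (A) is a quasi-isomorphism of bounded complexes of projective modules
over functions, and hence a homotopy equivalence over functions. Tensor products
and symmetric powers preserve such equivalences. So Eq.(\ref{GR}) is a
quasi-isomorphism, and the filtration is finite. Moreover, an operator $F\to F'$
is the same thing as a bilinear local functional on the form complex
$F\oplus F'^\vee$. We conclude:%
\footnote{This is the theorem of Refs.\cite{BG,BK}. We have repeated its proof to
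cover the twisting by $\nabla$ and the $a_j$.}

\result{B}{The inclusion of the exterior functionals in $\cL(F)$ is a
quasi-isomorphism. The same holds for the exterior operators among all operators
between two form complexes, with the differential $[Q,\cdot]$.}

On $\R^n$ with $Q=d$, the ordinary Poincar\'e lemma lets us replace ``exterior''
by ``constant'' in (B).

\medskip

Now let $E$ be any complex of finite type. We construct a homotopy equivalent
form complex by induction on the number of nonzero $H^k$. If there are none,
$\cP(E)$ is a bounded exact complex of projective $\cD$-modules. It is then
contractible, and we take $F=0$.

Otherwise let $H^m$ be the lowest one. It is the space of sections of a bundle
$U^*$, on which the action of $\cD$ is a flat connection $\nabla$. Put
$\mathcal{R}=\cP(\Omega(\Sigma,U))$, with $Q=\nabla$ and with the zero-forms at
ghost number $m$. By (A), $\mathcal{R}$ is a projective resolution of $H^m$.
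Since $\cP(E)$ is exact below $m$, the comparison lemma for resolutions gives a
chain map $\mathcal{R}\to\cP(E)$ inducing the identity on $H^m$.

The mapping cone of this map is $\cP(E')$ for a complex $E'$, and its cohomology
consists of the $H^k$ with $k>m$. By induction $E'$ is homotopy equivalent to a
form complex $F'=\Omega(\Sigma,V')$. Rotating the cone triangle, we find that
$E$ is homotopy equivalent to
\begin{equation}
 F=\Omega(\Sigma,U)\oplus F',\qquad
 Q=\begin{pmatrix}\nabla&0\\ b&Q'\end{pmatrix},
\end{equation}
where $b$ is a closed operator of degree one. Changing $b$ by a homotopy gives an
isomorphic complex, so by (B) we may take $b$ exterior. Its component from $U$ to
the part of $V'$ of ghost number $k$ is then a form of degree $k-m+1\ge2$. Thus
$F$ is a form complex, and the induction is complete. On $\R^n$ flat bundles are
trivial, and inductively $Q'=d$. Then $b$ is a closed form of positive degree,
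hence exact, and we may take $b=0$.%
\footnote{This step is an instance of the duality between $\cD$-modules and flat
superconnections \cite{Kap}. For compatibility complexes of equations of finite
type, a homotopy equivalence with a twisted de Rham complex was used by Khavkine
\cite{Kha}.}

Suppose further that $E$ is a free theory, and let $f:F\to E$ be the homotopy
equivalence just obtained. The pairing $\omega(f\cdot,f\cdot)$ is a closed bilinear
local functional on $F\oplus F$. By (B) and antisymmetrization, it is cohomologous
to a closed, graded antisymmetric, exterior pairing $\omega'$. Let $\eta$ be the
zero-form part of $\omega'$ and let $\omega_\eta$ be the pairing that it defines.

The form $\eta$ is nondegenerate. Indeed, the chain map $F\to F^\vee$ defined by
$\omega(f\cdot,f\cdot)$ is the composite of $f$, the isomorphism $E\to E^\vee$
and the transpose of $f$. It is therefore a homotopy equivalence, and so is the
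homotopic map defined by $\omega'$. By (A), the latter acts on cohomology by
$\eta$.

We may thus write $\omega'=\omega_\eta(\cdot,(1+\nu)\,\cdot)$, where $\nu$ is
exterior, is self-adjoint for $\omega_\eta$ and raises the form degree. The
binomial series $J=(1+\nu)^{-1/2}$ terminates, and
$\omega'(J\cdot,J\cdot)=\omega_\eta$. Replace $f$ by $fJ$ and $Q$ by
$J^{-1}QJ=Q+J^{-1}[Q,J]$. The added term is exterior of form degree at least two,
so Eq.(\ref{FORM}) is preserved. The new $Q$ is skew for $\omega_\eta$, and the
lowest form degree of this condition is $\nabla\eta=0$. On $\R^n$ we take
$\omega'$ constant, so that $J=1$. Hence:

\result{C}{For a free theory $E$ of finite type there are a free normal form $F$
and a homotopy equivalence $f:F\to E$ with $f^\dagger f\simeq1$. On $\R^n$, $F$
can be taken constant.}

\medskip

The map $f$ need be neither invertible nor canonical. We now repair both defects
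with auxiliary fields.%
\footnote{Stabilization by hyperbolic forms is a standard device in the algebraic
theory of surgery \cite{Ran}.}
Let $q=[Q,\tau]$ be a self-adjoint operator of degree zero on a free theory $F$.
Define a complex $C^k=F^k\oplus F^{k+1}$ with the differential
$(x,y)\mapsto(y,0)$. The free theory $A_F=C\oplus C^\vee$ has the action
$\int\pm x^*y$, so it is auxiliary with $z=(x^*,y)$. The operators
\begin{equation}
 \iota x=(x,Qx),\qquad \chi(x,y)=\frac12(Q\tau x+\tau y)
\end{equation}
are chain maps with $\chi\iota=q/2$. Regard them as maps $F\to A_F$ and
$A_F\to F$, with $\chi=0$ on $C^\vee$. Since $C$ and $C^\vee$ are isotropic,
$\iota^\dagger\iota=0$ and $\chi\chi^\dagger=0$. Thus the chain map
$r=\iota+\chi^\dagger:F\to A_F$ satisfies
\begin{equation}
 r^\dagger r=\chi\iota+(\chi\iota)^\dagger=q .
 \label{SQ}
\end{equation}

Apply this to $q=1-f^\dagger f$ and put
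\begin{equation}
 G=E\oplus A_F,\qquad i=(f,r):F\to G,\qquad \pi=1-ii^\dagger .
\end{equation}
Then $i^\dagger i=1$ holds exactly, so $G$ is the orthogonal sum of the
subcomplexes $iF\cong F$ and $\pi G$. Since $i$ is a homotopy equivalence,
$\pi=[Q,\sigma]$ for some $\sigma$. After projecting and symmetrizing we may
assume $\sigma=\pi\sigma\pi=\sigma^\dagger$. Then $Q\sigma Q=Q\pi$ and
$[Q,\sigma^2]=0$, and it follows that $\kappa=\sigma Q\sigma$ obeys
\begin{equation}
 [Q,\kappa]=\pi,\qquad\kappa^2=0,\qquad\kappa^\dagger=\kappa .
\end{equation}
Consequently $\epsilon=\kappa Q$ and $\epsilon^\dagger=Q\kappa$ are idempotents
with sum $\pi$ and with vanishing products. So $\pi G$ is the sum of the isotropic
subspaces $L=\epsilon G$ and $\epsilon^\dagger G$. The operator $Q$ vanishes on
the second and maps the first onto the second, with inverse $\kappa$.

This is the structure of an auxiliary theory, except that $L$ is only the image of
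an idempotent operator and might not be the space of sections of a bundle.
However, we have
\begin{equation}
 G^k\cong F^k\oplus L^k\oplus L^{k-1},
\end{equation}
where $\cong$ denotes isomorphism by operators. If
$L^{k-1}\oplus N^{k-1}\cong M^{k-1}$ for bundles $N^{k-1}$ and $M^{k-1}$, then
$L^k\oplus(F^k\oplus M^{k-1})\cong G^k\oplus N^{k-1}$. Only finitely many $L^k$
are nonzero, so by induction on $k$ there is a bundle $N$ such that $L\oplus N$ is
isomorphic to a bundle. Add to $G$ the auxiliary theory $A_N$ with action
$\int zz'$, where $z\in N$ and $z'$ is a dual field, and extend $\pi$ and $\kappa$
to it. The enlarged $L$ is the sum of the old one, $N$ and the dual of $N$, so it
is isomorphic to a bundle $M$.

Let $\alpha:M\to G$ and $\bar\alpha:G\to M$ be operators with
$\bar\alpha\alpha=1$ and $\alpha\bar\alpha=\epsilon$. Regard $M$ as a summand of
$A'=M\oplus M^\vee$, with $\alpha=0$ on $M^\vee$. Isotropy gives
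$\alpha^\dagger\alpha=\bar\alpha\bar\alpha^\dagger=0$ and
$\alpha\alpha^\dagger=\bar\alpha^\dagger\bar\alpha=0$. So
$\gamma=\alpha+\bar\alpha^\dagger$ satisfies $\gamma^\dagger\gamma=1$ and
$\gamma\gamma^\dagger=\pi$. It identifies $\pi G$ with $A'$, on which $Q$ maps $M$
invertibly onto $M^\vee$ and vanishes on $M^\vee$. With $A=A_F\oplus A_N$ we have
obtained:

\result{D}{For $E$ and $F$ as in {\rm (C)}, there is an isomorphism of free
theories $E\oplus A\cong F\oplus A'$ with auxiliary $A$ and $A'$.}

\medskip

Let us turn on the interactions. For any free theory $E$ and auxiliary theory $A$,
the inclusion $\cL(E)\subset\cL(E\oplus A)$ is a quasi-isomorphism. Indeed, the
contraction of $A$ defines a derivation whose anticommutator with $s$ counts the
fields of $A$. By (D) we may regard a theory of finite type as a theory on
$F\oplus A'$. By (B), the exterior functionals of $F$ form a quasi-isomorphic
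subalgebra $\cL_{\rm ext}\subset\cL(F\oplus A')$.

Suppose that $S_1,\dots,S_{k-1}$ lie in $\cL_{\rm ext}$. The master equation gives
\begin{equation}
 sS_k=-\frac12\sum_{j=1}^{k-1}(S_j,S_{k-j})\in\cL_{\rm ext}.
\end{equation}
The quotient by $\cL_{\rm ext}$ has no cohomology, so $S_k+sT_k\in\cL_{\rm ext}$
for some local $T_k$. The transformation generated by $g^kT_k$ leaves the lower
orders unchanged and makes the order $g^k$ exterior. The product of these
transformations converges as a power series in $g$. It has the form
$e^{(\cdot,T)}$ by the Baker-Campbell-Hausdorff formula, and it brings $S$ to
Eq.(\ref{NF}) plus the action of $A'$. On $\R^n$ we use the constant functionals in
place of $\cL_{\rm ext}$. This proves the existence part of (I).

For uniqueness we use the Goldman-Millson theorem \cite{GM}: a quasi-isomorphism of
differential graded Lie algebras induces a bijection between the formal solutions
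$I=O(g)$ of $sI+\frac12(I,I)=0$, modulo the transformations $e^{(\cdot,T)}$ of
$S_0+I$. We write $I\sim I'$ for solutions related in this way. What remains is to
control the linear isomorphisms, which may contain derivatives and mix in the
auxiliary fields.

Let $\psi_0\simeq\psi_1:G\to F'$ be chain maps of free theories with
$\psi_0\psi_0^\dagger=\psi_1\psi_1^\dagger=1$. Pullback by such a map preserves $s$
and the antibracket. Let $I'$ be an interaction on $F'$. Put
$\delta=\psi_1-\psi_0$, and use Eq.(\ref{SQ}) to write
$\delta\delta^\dagger=r^\dagger r$ with $r:F'\to A_{F'}$. Consider the chain maps
\begin{equation}
 \Psi=\bigl(\cos^2\!\theta\,\psi_0+\sin^2\!\theta\,\psi_1,\
 \sin\theta\cos\theta\;r^\dagger\bigr):\ G\oplus A_{F'}\to F' ,
\end{equation}
which join $(\psi_0,0)$ to $(\psi_1,0)$ as $\theta$ runs over a right angle. Since
$\delta\delta^\dagger=2-\psi_0\psi_1^\dagger-\psi_1\psi_0^\dagger$, we have
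$\Psi\Psi^\dagger=1$ for all $\theta$. Thus $S=S_0+I$ with $I=\Psi^*I'$ solves the
master equation for all $\theta$. Differentiating $\Psi\Psi^\dagger=1$, we find that
\begin{equation}
 \Xi=\Psi^\dagger\dot\Psi-\dot\Psi^\dagger\Psi-\Psi^\dagger\dot\Psi\Psi^\dagger\Psi
\end{equation}
is skew and satisfies $\dot\Psi=\Psi\Xi$. Both $\delta$ and $r^\dagger$ are
null-homotopic, and hence so are $\dot\Psi$ and $\Xi$. We can therefore write
$\Xi=[Q,Y]$ with $Y$ skew of degree $-1$.

Skew operators are the Hamiltonian vector fields of quadratic local functionals.
So $\dot I=(I,sy)=(S,sy)$, where $y$ is the quadratic functional of ghost number
$-2$ that corresponds to $\pm Y$. The identity $(S,(S,y))=0$ then yields
\begin{equation}
 \dot S=-\bigl(S,(I,y)\bigr).
\end{equation}
The generator $(I,y)$ is local and of order $g$, so this flow integrates order by
order to a transformation $e^{(\cdot,T)}$. Hence:

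\result{E}{$\psi_0^*I'\sim\psi_1^*I'$ on $G\oplus A_{F'}$.}

Now let two normal forms $(F,I)$ and $(F',I')$ be equivalent. Then $I\sim\psi_1^*I'$
on $G=F\oplus A$, where $\psi_1$ is an isomorphism $G\to F'\oplus A'$ followed by
the projection to $F'$. Since $A$ and $A'$ are contractible, the restriction of
$\psi_1$ to $F$ is a homotopy equivalence. By (B) it is homotopic to an exterior
chain map $u$, and $\psi_1\simeq(u,0)$.

It follows that $\nu=uu^\dagger-1$ is null-homotopic. By (B) again it is the
commutator of $Q$ with an exterior operator, so it raises the form degree. Then
$v=(1+\nu)^{-1/2}u$ is an exterior chain map with $v\simeq u$ and $vv^\dagger=1$.
Its zero-form part is invertible by (A), so $v$ is an isomorphism of free
theories. Statement (E) with $\psi_0=(v,0)$ gives $I\sim v^*I'$ on
$F\oplus A\oplus A_{F'}$. Both sides lie in $\cL_{\rm ext}$, and the
Goldman-Millson theorem shows that they are related by an exterior $T$. For
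constant normal forms on $\R^n$, the constant version of (B) makes $v$ and $T$
constant. The converse implication is immediate, and (I) is proved.

\medskip

We now express the hypothesis in terms of a classical action. Take any real
quadratic action with constant coefficients on $\R^n$,
\begin{equation}
 \frac12\int d^n\xi\;u^iK_{ij}(\partial)u^j,\qquad K(-p)=K(p)^T,
 \label{FREE}
\end{equation}
and let $Z$ be the algebraic set of $p\in\mathbb{C}^n$ at which the rank of $K(p)$
is less than its maximum. Over $R=\R[\partial_1,\dots,\partial_n]$, Hilbert's syzygy
theorem extends $K$ to a finite free resolution of its cokernel. This resolution
is a complete set of Noether identities and of relations among them, whose
adjoints are the gauge generators and their reducibility relations. For the
resulting master action we have $\cP(E)=C^\infty(\R^n)\otimes_{\R}P$, where
\begin{equation}
 P=\bigl(\cdots\to P^{-2}\to P^{-1}\stackrel{K}{\longrightarrow}P^0\to
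 P^1\to\cdots\bigr)
\end{equation}
is a bounded complex of free $R$-modules, exact in negative ghost number.
Transposition combined with $p\to-p$ maps it to itself and exchanges the ghost
numbers $k$ and $-1-k$. Finite type means that $H(P)$ is finite-dimensional. As
$H(P)$ is finitely generated, this holds exactly when its support in
$\mathbb{C}^n$ is finite.

Let $p\notin Z$. Over the local ring at $p$, row and column operations reduce $K$
to a unit block and a zero block. Its cokernel is then free, so the resolution
splits, and $P$ evaluated at $p$ is exact in negative ghost number. The same is
true at $-p$, since $Z=-Z$. By transposition, $P$ evaluated at $p$ is exact in
every ghost number. Nakayama's lemma then shows that the localized complex is
exact. Conversely, if the localized complex is exact, it splits. The rank of $K$
is then constant near $p$, and $p\notin Z$. Thus $Z$ is the support of $H(P)$,
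and we arrive at:

\result{II}{The action Eq.(\ref{FREE}) is of finite type if and only if the rank of
$K(p)$ drops at only finitely many complex momenta.}

The argument also gives the meaning of $Z$. Outside $Z$, every plane-wave solution
is a gauge transformation with a plane-wave parameter. On $Z$ this fails, because
the kernel of $K(p)$ grows while the rank of the gauge generators cannot.

\medskip

Let us specialize to two dimensions. Call a theory {\it complete} if $H^k=0$ for
$k<0$. This is the usual requirement that all Noether identities be accounted for,
and it holds for Eq.(\ref{FREE}) by construction. In a normal form $V^*$ is the
cohomology, and $\eta$ pairs the degrees $k$ and $n-1-k$. So a complete theory has
target coordinates only in the degrees $0,\dots,n-1$.

For $n=2$ these are coordinates $\phi_a$ of degree zero and their conjugates $c^a$
of degree one, where $a=1,\dots,m$ and $m$ is the rank of $H^0$. A constant
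$\Theta$ of degree two is necessarily
\begin{equation}
 \Theta=\frac12W_{ab}(\phi)c^ac^b ,
\end{equation}
and $\{\Theta,\Theta\}=0$ is the Jacobi identity. Then Eq.(\ref{NF}) is the master
action of Eq.(\ref{ACT}), with $h^a$ the one-form component of the superfield $c^a$.
The constant isomorphisms form $GL(m,\R)$. The constant generators
$T=\int t_a(\phi)c^a$ act as vector fields on $\R^m$. Finally, an algebraic subset
of $\mathbb{C}^2$ is either finite or contains a curve. Hence:

\result{III}{Every complete theory of finite type on the plane is equivalent to a
nonlinear gauge theory. The equivalence classes correspond one to one to the formal
Poisson structures $W=gW_1+g^2W_2+\cdots$ on $\R^m$, $m\ge0$, with polynomial $W_k$,
modulo $GL(m,\R)$ and formal changes of variables $\phi\to\phi+O(g)$.
In particular, for any action Eq.(\ref{FREE}) on the plane, either $Z$ contains a
curve, or every consistent deformation is equivalent to a nonlinear gauge theory.}

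As an illustration, consider the Lagrangian $\sum_i\lambda^i\Pi_i(\partial)u$, where
the polynomials $\Pi_i$ have finitely many common complex zeros. Its kinetic matrix
has rank two away from these zeros and their negatives. The $\Pi_i$ have no common
factor, so every gauge-invariant linear expression in the $\lambda^i$ is a multiple
of the field equation of $u$. Therefore $m=\dim R/(\Pi_i)$.

The choice $(\partial_1,\partial_2)$ is abelian BF theory. The choice
$(\partial_1^2,\partial_1\partial_2,\partial_2^2)$ is the linearization of a dilaton
times the scalar curvature, in metric variables, and has $m=3$. So every
perturbative higher-derivative correction to that theory, covariant or not, gives a
nonlinear gauge theory with three scalars as long as it is consistent.%
\footnote{For the deformations of dilaton gravity in first-order variables, see
Ref.\cite{GRZ}, which relies on Ref.\cite{Iza}.}
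The choice $(\partial_1,\partial_2^m)$ realizes any $m\ge1$. Auxiliary fields do not
change the set of deformations, by the Goldman-Millson theorem. Thus every nonlinear
gauge theory in (III), however large its target, is equivalent to a theory of three
fields with a single gauge parameter.

On a general surface, (I) gives two more terms. For vanishing antifields the normal
form of a complete theory is
\begin{equation}
 S=\int_\Sigma h^a\nabla\phi_a+\frac12W_{ab}(\xi,\phi)h^ah^b
 +U_a(\xi,\phi)h^a+B(\xi,\phi),
\end{equation}
where $U_a$ is a one-form and $B$ is a two-form. Splitting $\Theta=W+U+B$ by form
degree, the master equation reads%
\footnote{These have the form of Vorobjev's equations for a Poisson structure near
a symplectic leaf \cite{Vor}. Terms of type $B$ appear in the almost topological
models of Schaller and Strobl \cite{SS}.}
\begin{equation}
 \{W,W\}=0,\quad \nabla W+\{U,W\}=0,\quad
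 \nabla U+\frac12\{U,U\}+\{B,W\}=0 .
\end{equation}
The constant form cannot be reached in general. For Maxwell theory on a closed
surface, $B$ is $\frac12g\phi^2$ times the area form. Exterior transformations
preserving $S_0$ change its term of order $g$ only by a nonzero factor and an
exact form, so by (I) it cannot be removed. On the plane it is removed by a shift
of $h$ which depends explicitly on $\xi$. The equivalences in (III) accordingly
need not be translation invariant.

\medskip

The same counting of degrees applies in higher dimensions. On $\R^3$ a complete
theory of finite type has target coordinates $\phi_a$, $c^i$ and $b^a$ of degrees
$0$, $1$ and $2$, and
\begin{equation}
 \Theta=\rho_{ai}(\phi)b^ac^i+\frac16f_{ijk}(\phi)c^ic^jc^k .
\end{equation}
It is therefore a Courant sigma model \cite{Ike,Roy}. If $H^0=0$, only the $c^i$
remain, and it is a Chern-Simons theory. The uniqueness of Chern-Simons theory
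found in Ref.\cite{BH} thus holds without assuming an abelian Chern-Simons free
limit. On $\R^4$ with $H^0=0$, the coordinates $c^i$ and $b_i$ have degrees $1$ and
$2$, and we obtain a BF theory with vertices of the types $bcc$, $bb$ and $cccc$.

For a Lorentz-invariant action Eq.(\ref{FREE}) in any dimension $n\ge2$, the set $Z$
is invariant under the connected complex Lorentz group. Either it contains the
orbit of a nonzero momentum, that is, a mass shell (possibly of complex mass) or a
component of the light cone, or it lies in $\{0\}$. In the latter case (I) and (II)
show that all consistent deformations are AKSZ models with finite-dimensional
target.

In summary, the AKSZ form follows from locality, the existence of an action and the
absence of local degrees of freedom. On the plane, nonlinear gauge theory is the
only complete theory with these properties. The statements are classical and
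formal in $g$. We have made no claim about convergence, about the global structure
of the space of fields, or about boundaries, where equivalent bulk actions may
behave differently \cite{SCS}.

\end{document}
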